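\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Minimal maps of degree greater than one]{Construction of minimal skew-product maps of degree greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that minimal self-maps of closed manifolds can have any degree $d$ with $|d|\geq2$, in every dimension $n\geq4$. More precisely, an infinite minimal system has a minimal skew-product extension with fiber $S^m$ and fiber degree $d$ if and only if $m\geq3$.
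\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The subject of this note is the degree of minimal self-maps of closed manifolds. A continuous map $f$ of a compact metric space is \emph{minimal} if all its forward orbits are dense. Which manifolds carry such maps, and what these maps look like, are basic problems of topological dynamics. We will use two general facts due to Kolyada, Snoha and Trofimchuk \cite{KST}. If $f$ is minimal, then
\begin{itemize}
\item[(K1)] the points having exactly one preimage form a dense $G_\delta$ set;
\item[(K2)] the image of each non-empty open set has non-empty interior.
\end{itemize}

In low dimensions, minimal maps are very close to being invertible. On the circle they are conjugate to irrational rotations \cite{AK}. Blokh, Oversteegen and Tymchatyn \cite{BOT} proved that a minimal map of a compact connected surface is monotone, with tree-like point preimages, and that the surface is the torus or the Klein bottle. Non-invertible examples were found on the torus in \cite{KST} and on the Klein bottle by \v Sotola and Trofimchuk \cite{ST}. Later, Boro\'nski and Kozlowski \cite{BK} obtained them on every compact manifold of dimension at least two which has a minimal homeomorphism. All these examples are derived from homeomorphisms. Similarly, the fiber maps in the minimal skew products of Glasner and Weiss \cite{GW} and of Dirb\'ak and Mali\v ck\'y \cite{DM} are homeomorphisms.

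These results leave open whether a minimal map of a closed oriented manifold can have degree $d$ with $|d|\geq2$. We know of no earlier example, and (K1) suggests that there should be none. Indeed, the regular values of a $C^1$ map of degree $d$ form a dense open set, and each of them has at least $|d|$ preimages, so such a map is never minimal. For continuous maps, however, the answer is affirmative.

\begin{theorem}\label{main}
Let $T$ be a minimal map of an infinite compact metric space $X$, and let $m\geq1$ and $|d|\geq2$ be integers. A minimal map of $X\times S^m$ of the form
$$F(x,y)=(Tx,F_x(y)),\qquad \deg F_x=d,$$
exists if and only if $m\geq3$.
\end{theorem}

\begin{corollary}\label{cor}
{\rm(i)} Every integer $d$ with $|d|\geq2$ is the degree of a minimal map of $S^1\times S^{n-1}$ for each $n\geq4$, and of the simply connected manifold $S^3\times S^{n-3}$ for each $n\geq6$.

{\rm(ii)} For $n\geq5$, a self-map $f$ of $S^1\times S^{n-1}$ with $|\deg f|\geq2$ is homotopic to a minimal map if and only if it induces the identity on the fundamental group.
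\end{corollary}

In particular, there are homotopy classes which contain a continuous minimal map but no $C^1$ one. Below dimension four, $S^1\times S^2$ is the only closed orientable manifold which could carry a minimal map with $|d|\geq2$, see Remark \ref{three}. We do not decide this one case, although Theorem \ref{main} excludes skew products there.

The proof, given in the next section, has a point of resemblance with \cite{ST}. Following Hric and J\"ager \cite{HJ}, that paper blows up points by means of the quantile functions of fiber measures, and it treats only the backward half of an orbit. Our surgery is also one-sided, but it inserts fiber homeomorphisms, and we repeat it infinitely often. When $|d|\geq2$, we first have to produce enough points whose past is a single orbit. This is done by deforming a branched covering, in the spirit of the constructions of monotone maps by Wilson \cite{Wi} and Walsh \cite{Wa}. We also use the classical fact that the homeomorphism group of a sphere is extremely proximal in the sense of Glasner \cite{Gl}.

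\section{Proof of the main theorem}\label{proof}
Until the proof of Theorem \ref{main} itself, we assume that $m\geq3$. Let $S=S^m$ carry its geodesic metric and $X\times S$ the maximum metric. A \emph{ball} is an open metric ball in $S$ of radius less than $\pi$. A \emph{box} is a set $Q=J\times B$, where $J\subset X$ is non-empty and open and $B$ is a ball. All skew products are continuous and have the base map $T$. We write
$$F_x^n:=F_{T^{n-1}x}\circ\dots\circ F_x,\qquad \varrho(F,G):=\max_{x,y}\dist(F_x(y),G_x(y)).$$
The metric $\varrho$ is complete. Homotopies of skew products are always taken through skew products. Since $\varrho(F,G)<\pi$ implies that $F$ and $G$ are homotopic, each homotopy class is closed.

A continuous surjection $\psi:S\to S$ is \emph{irreducible} if $\psi(S\setminus U)\neq S$ for each non-empty open $U$. In this case, $V:=S\setminus\psi(S\setminus U)$ is non-empty and open, and
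\begin{equation}\label{irr}
\psi^{-1}(V)\subset U,\qquad V\subset\psi(U).
\end{equation}
It follows that compositions of irreducible maps are irreducible. We call a skew product $F$ \emph{admissible} if $F_x$ is surjective for all $x$ and irreducible for all $x$ in a residual subset of $X$.

For an open set $O\subset S$, let $\G(O)$ be the group of end maps $h_1$ of isotopies $(h_t)_{t\in[0,1]}$ of $S$ which start at the identity and are supported in a compact subset of $O$. If $O$ is connected, then $\G(O)$ acts transitively on it.

\begin{lemma}\label{adm}
Let $\Phi$ be a skew product whose fiber maps are open. Suppose that $A\subset S$ is a non-degenerate continuum and that each point of $A$ has exactly one preimage under each $\Phi_x$. Then $\Phi$ is homotopic to an admissible skew product.
\end{lemma}

\begin{proof}
Open maps of $S$ are surjective. The hypotheses persist if the maps $\Phi_x$ are precomposed with homeomorphisms, and also if $\Phi_x,A$ are replaced with $g\circ\Phi_x,\,g(A)$ for a homeomorphism $g$. We call a set \emph{$\delta$-dense} if it meets every ball of radius $\delta$. We need two observations.

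(a) \emph{If a connected open set $V$ meets $A$, then $\Phi_x^{-1}(V)$ is connected.} Indeed, for a component $O$ of $\Phi_x^{-1}(V)$, the set $\Phi_x(O)=V\cap\Phi_x(\overline O)$ is open and closed in $V$, so it equals $V$. Hence every component contains the unique preimage of a given point of $A\cap V$.

(b) \emph{Let $A$ be $\delta$-dense, $\delta<0.1$, and let $D\not\supset A$ be a closed ball of radius less than $\delta$ centered at a point of $A$. Then for each $\delta'>0$ there is $g\in\G(S)$ which moves points by at most $8\delta$, such that $g(D)=D$ and $g(A)$ is $\delta'$-dense.}

To see this, take a finite $\delta'$-dense set $\{y_i\}$ disjoint from $\partial D$. If $y_i\in D$, let $O_i$ be the interior of $D$. Otherwise, let $O_i$ be the ball of radius $4\delta$ about $y_i$ with $D$ removed. Each $O_i$ is open and connected, and it meets $A$. The last claim is clear if $y_i\in D$. If $y_i\notin D$, take a point of $A$ at distance less than $\delta$ from $y_i$. Either this point is in $O_i$, or $D$ lies within $3\delta$ of $y_i$. In the latter case we use the fact that the connected set $A$ has points outside $D$ arbitrarily close to $D$.

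As $A$ has no isolated points, we can choose distinct points $p_i\in A\cap O_i$ different from all the $y_j$. Since $m\geq3$, we can join $p_i$ to $y_i$ in $O_i$ by pairwise disjoint smooth arcs. These arcs have pairwise disjoint connected open neighbourhoods $O_i'\subset O_i$. Choose $g_i\in\G(O_i')$ with $g_i(p_i)=y_i$. The product $g$ of the $g_i$ satisfies (b).

The same argument with $O_i=S$ allows us to start from a pair $(\Phi^1,A_1)$ which satisfies the hypotheses of the lemma, with $\Phi^1$ homotopic to $\Phi$ and $A_1$ being $\delta_1$-dense, $\delta_1=0.05$. Enumerate as $J_k\times U_k$, $k\geq1$, all products of non-empty members of countable bases of $X$ and $S$.

Suppose that $(\Phi^k,A_k)$ is constructed and $A_k$ is $\delta_k$-dense. Take $(x_k,u)\in J_k\times U_k$, let $V$ be the ball of radius $\delta_k$ about $\Phi^k_{x_k}(u)$, and choose $a_k\in A_k\cap V$. By (a), there is an isotopy $(h_t)$ from the identity, supported in a compact set $K\subset(\Phi^k_{x_k})^{-1}(V)$, such that $h_1(u)$ is the preimage of $a_k$ under $\Phi^k_{x_k}$. Let $b:X\to[0,1]$ be continuous, equal to $1$ at $x_k$, and zero outside the open set $\{x:\Phi^k_x(K)\subset V\}$. Put $\Phi'_x:=\Phi^k_x\circ h_{b(x)}$. Then $\varrho(\Phi',\Phi^k)\leq2\delta_k$ and $(\Phi'_{x_k})^{-1}(a_k)=\{u\}$. Therefore some closed ball $D_k\not\supset A_k$ about $a_k$, of radius $r_k<\delta_k$, misses the compact set $\Phi'_{x_k}(S\setminus U_k)$.

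Apply (b) to $A_k$ and $D_k$ with $\delta'=\delta_{k+1}:=r_k/40$, and set $\Phi^{k+1}_x:=g\circ\Phi'_x$ and $A_{k+1}:=g(A_k)$. Then
$$\varrho(\Phi^{k+1},\Phi^k)\leq10\delta_k,\qquad \Phi^{k+1}_{x_k}(S\setminus U_k)\cap D_k=\emptyset.$$
The sequence $\Phi^k$ converges to a skew product $\Psi$ which is homotopic to $\Phi$ and has surjective fiber maps. Moreover, $\varrho(\Psi,\Phi^{k+1})<20\delta_{k+1}<r_k$, so that $a_k\notin\Psi_{x_k}(S\setminus U_k)$. Thus, for each basic set $U$, the open set $\{x:\Psi_x(S\setminus U)\neq S\}$ is dense in $X$. On the intersection of these countably many sets, $\Psi_x$ is irreducible.
\end{proof}

Next, we describe the blow up. Let $(s,\xi)$ be polar coordinates in a ball $B$, normalized so that $s\in[0,1)$, and let $\lambda$ be the Lebesgue measure on $[0,1]$. Given $0<\eta<\sigma<\sigma'<1$, choose a probability measure $\mu$ with positive density such that $\mu[0,\eta]=\sigma$ and $\mu=\lambda$ on $[\sigma',1]$. As in \cite{HJ,ST}, consider the quantile functions
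$$\tau_t(s):=\min\{s':\mu_t[0,s']\geq s\},\qquad \mu_t:=(1-t)\lambda+t\mu.$$
The maps $(s,\xi)\mapsto(\tau_t(s),\xi)$ form an isotopy with compact support in $B$, whose end map sends $\{s\leq\sigma\}$ onto $\{s\leq\eta\}$. Combining this with the transitivity of $\G(B)$, we obtain
\begin{itemize}
\item[(B)] for each compact $D\subset B$ and each non-empty open $V\subset B$, there is $h\in\G(B)$ with $h(D)\subset V$. Its inverse blows up $V$ to a set containing $D$.
\end{itemize}

Such maps can be inserted along a finite piece of an orbit. Let $Q=J\times B$ be a box and $E\subset X$ a finite set. Suppose that to some points $e\in E\cap J$ we assign maps $h^e\in\G(B)$, with isotopies $(h^e_t)$. Take continuous functions $b_e:X\to[0,1]$ with pairwise disjoint supports in $J$, such that $b_e(e)=1$ and $b_e=0$ on $E\setminus\{e\}$. Put $H_x:=h^e_{b_e(x)}$ on the support of $b_e$, and $H_x:=\mathrm{id}$ elsewhere. We call the skew product with the fiber maps
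$$F'_x:=H_{Tx}\circ F_x$$
a \emph{$Q$-modification} of $F$. It is homotopic to $F$, and it is admissible if $F$ is. Furthermore, $\varrho(F',F)\leq\diam Q$ and
\begin{equation}\label{mod}
F'(z)=F(z)\ \text{ if }F(z)\notin Q,\qquad F'(z)\in Q\ \text{ if }F(z)\in Q.
\end{equation}
Notice that the surgery is not undone at the next step, so it is not a conjugation.

We say that $Q=J\times B$ is a \emph{gate} for $F$ if, for some integers $0<k<l$, there is a point $x$ satisfying
\begin{equation}\label{gate}
x,\,T^kx,\,T^lx\in J,\qquad F^k_x(S\setminus B)\subset B,\qquad F^{l-k}_{T^kx}(S\setminus B)\subset B.
\end{equation}
For these $k$ and $l$, the set $C$ of all such points $x$ is open. The next lemma shows that all orbits pass through a gate, with a margin which does not depend on the modification made inside it.

\begin{lemma}\label{margin}
Let $Q$ be a gate for $F$. Then every sufficiently small $\varepsilon>0$ has the following property. If $F'$ is a $Q$-modification of $F$ and $\varrho(G,F')\leq\varepsilon$, then each forward orbit of $G$ contains a point within distance $\varepsilon$ of $Q$.
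\end{lemma}

\begin{proof}
Each $T$-orbit visits $C$ at some time $t\geq1$. By \eqref{gate}, an $F$-orbit above it lies in $Q$ at time $t$ or at time $t+k$. Hence no $F$-orbit $(z_n)_{n\geq0}$ has $F(z_n)\notin Q$ for all $n$. The complement of $Q$ is compact. By a diagonal argument, for all small $\varepsilon$ there is also no sequence $(z_n)_{n\geq0}$ such that
$$\dist(z_{n+1},F(z_n))\leq\varepsilon,\qquad F(z_n)\notin Q\qquad\text{for all }n.$$
Now let $(z_n)$ be a $G$-orbit. If $F(z_n)\notin Q$ for all $n$, then $F'(z_n)=F(z_n)$ by \eqref{mod}, and $(z_n)$ is a sequence of the excluded kind. Therefore $F(z_n)\in Q$ for some $n$. Then $F'(z_n)\in Q$, and $z_{n+1}$ is within $\varepsilon$ of this point.
\end{proof}

The two consecutive inclusions in \eqref{gate} allow us to steer any given orbit.

\begin{lemma}\label{steer}
Let $\alpha,\beta:S\to S$ be continuous surjections, each of which maps $S\setminus B$ into the ball $B$. Then for all $y,y'\in S$ there are $g_0,g_1,g_2\in\G(B)$ such that
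$$(g_2\circ\beta\circ g_1\circ\alpha\circ g_0)(y)=y'.$$
\end{lemma}

\begin{proof}
The open sets $\alpha^{-1}(B)$ and $\beta^{-1}(B)$ contain $\partial B$, so both of them meet $B$. If $y\in B$, choose $g_0$ sending $y$ into $B\cap\alpha^{-1}(B)$. Otherwise take $g_0=\mathrm{id}$. In both cases, $p:=\alpha(g_0(y))\in B$.

If $y'\in B$, choose $q\in B\cap\beta^{-1}(B)$ and $g_2$ with $g_2(\beta(q))=y'$. Otherwise take $g_2=\mathrm{id}$ and any $q\in\beta^{-1}(y')$. This $q$ again belongs to $B$. It remains to choose $g_1$ with $g_1(p)=q$.
\end{proof}

We come to the main step: a surgery inside one gate can create another gate, as small as we wish and at any place.

\begin{lemma}\label{move}
Let $F$ be admissible, let $Q=J\times B$ be a gate for $F$, and let $Q'=J'\times B'$ be an arbitrary box. Then $Q'$ is a gate for some $Q$-modification of $F$.
\end{lemma}

\begin{proof}
By (K2), the preimage under $T$ of a dense open set is dense and open. So there is $x_0\in J'$ such that $F_{x_n}$ is irreducible at all the points $x_n:=T^nx_0$, $n\geq0$. These points are distinct, because $X$ is infinite and $T$ is minimal. They visit each of the open sets $C$ and $J'$ infinitely often. Choose times $0<t_1<t_2<t_3<N$, with consecutive differences greater than $l$, such that $x_{t_1},x_{t_2},x_{t_3}\in C$ and $x_N\in J'$.

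We will insert elements of $\G(B)$ over the points $x_n$ with
$$n=t_1,\ t_1+k,\ t_1+l;\qquad n=t_2,\ t_2+k;\qquad n=t_3,\ t_3+k,\ t_3+l.$$
All these points lie in $J$. After the insertions, the fiber map from time $0$ to time $N$ takes the form
$$\Theta=\Gamma'\circ h'\circ\alpha\circ h\circ\Gamma,\qquad \alpha:=F^k_{x_{t_2}}.$$
Here $h$ and $h'$ are the two middle insertions. The map $\Gamma$ runs from time $0$ to time $t_2$ and contains the first three insertions, while $\Gamma'$ runs from time $t_2+k$ to time $N$ and contains the last three.

All fiber maps are surjective. By Lemma \ref{steer}, we can therefore choose the first three insertions so that $\Gamma$ sends the center of $B'$ to the center of $B$, and the last three so that $\Gamma'$ sends the center of $B$ to the center of $B'$. The map $\Gamma$ is irreducible. Applying \eqref{irr} to it with $U=B'\cap\Gamma^{-1}(B)$, we find a non-empty open set $V$ with
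$$V\subset B,\qquad \Gamma^{-1}(V)\subset B'.$$
Thus \emph{every} orbit which arrives in $V$ has started in $B'$. Let $W:=B\cap(\Gamma')^{-1}(B')$, which is also non-empty and open.

By \eqref{gate}, the compact set $\alpha^{-1}(S\setminus B)$ lies in $B$. Take an open neighbourhood $O$ of it with $\overline O\subset B$. Then $D:=\alpha(S\setminus O)$ is a compact subset of $B$. Using (B), choose $h,h'\in\G(B)$ with
$$h(V)\supset\overline O,\qquad h'(D)\subset W.$$
We obtain
$$\Theta(S\setminus B')\subset\Gamma'h'\alpha h(S\setminus V)\subset\Gamma'h'\alpha(S\setminus O)\subset\Gamma'(W)\subset B'.$$

Now repeat the construction, starting from $x_N$ instead of $x_0$. This gives a time $N'>N$ with $x_{N'}\in J'$, and eight further insertions at times strictly between $N$ and $N'$, after which the fiber map from time $N$ to time $N'$ also sends $S\setminus B'$ into $B'$. Let $F'$ be a $Q$-modification determined by the sixteen insertions and the set $E=\{x_0,\dots,x_{N'}\}$. Then \eqref{gate} holds with $F',Q',x_0,N,N'$ in place of $F,Q,x,k,l$.
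\end{proof}

\begin{corollary}\label{minimal}
Every admissible skew product is homotopic to a minimal one. Hence, so is every skew product $\Phi$ satisfying the hypotheses of Lemma \ref{adm}.
\end{corollary}

\begin{proof}
Let $\Psi$ be admissible. We first create a gate. Fix a ball $B$ and a point $x$ such that $\Psi_x$ and $\Psi_{Tx}$ are irreducible. The proper compact subset $\Psi_x(S\setminus B)$ of $S$ lies in some ball which meets $B$. By (B), it can be moved into $B$ by an element of the group of that ball. The same is true of $\Psi_{Tx}(S\setminus B)$. Insert these two homeomorphisms over $Tx$ and $T^2x$, respectively, by two successive modifications with $E=\{Tx,T^2x\}$. We get an admissible $F^{(0)}$, homotopic to $\Psi$, for which $Q_0:=X\times B$ is a gate with $k=1$ and $l=2$.

Let $(w_j)_{j\geq1}$ be a dense sequence in $X\times S$, and put $\varepsilon_{-1}:=1$. Suppose that $Q_j$ is a gate for an admissible $F^{(j)}$. Choose $\varepsilon_j\leq\varepsilon_{j-1}/2$ as in Lemma \ref{margin}, and then a box $Q_{j+1}\ni w_{j+1}$ with $\diam Q_{j+1}\leq\varepsilon_j/2$. By Lemma \ref{move}, some $Q_j$-modification $F^{(j+1)}$ of $F^{(j)}$ has $Q_{j+1}$ as a gate.

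For $i\geq1$ we have $\varrho(F^{(i+1)},F^{(i)})\leq\varepsilon_{i-1}/2$. So the sequence $F^{(j)}$ converges to a skew product $F$ homotopic to $\Psi$, and
$$\varrho(F,F^{(j+1)})\leq\sum_{i\geq j}\varepsilon_i/2\leq\varepsilon_j.$$
By Lemma \ref{margin}, each forward orbit of $F$ comes within $\varepsilon_j$ of $Q_j$, and hence within $\varepsilon_{j-1}$ of $w_j$, for every $j\geq1$. Since $\varepsilon_j\to0$ and $X\times S$ has no isolated points, each orbit is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m\geq3$. Regard $S^m$ as the unit sphere of $\C\times\R^{m-1}$ and put
$$\Phi_x(r\xi,v):=(r\xi^d,v),\qquad r\geq0,\ |\xi|=1.$$
This map is open and has degree $d$. Each point of the continuum $A=\{r=0\}\cong S^{m-2}$ has exactly one preimage. Corollary \ref{minimal} gives the required $F$.

Conversely, let $F$ be minimal. By (K1) and the Kuratowski--Ulam theorem, some fiber $\{x'\}\times S^m$ contains a residual set of points having exactly one $F$-preimage. Take $x\in T^{-1}(x')$. The map $\psi:=F_x$ has non-zero degree, so it is surjective. Hence infinitely many points have exactly one preimage under $\psi$. This excludes $m=1$, since every point has at least $|d|$ preimages under a circle map of degree $d$.

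Suppose that $m=2$, and remove three such points from the target and their preimages from the domain. We get a proper map of degree $d$ between thrice-punctured spheres. As $d\neq0$, the image of the fundamental group has a finite index $\nu$, see \cite{E}. A subgroup of index $\nu$ in a free group of rank two has rank $\nu+1$, while this image has two generators. So $\nu=1$, and the induced map $\Z^2\to\Z^2$ on first homology is onto. But the local degree of $\psi$ at each puncture equals $d$, so the image of this map is $d\Z^2$. This contradicts $|d|\geq2$.
\end{proof}

Before deducing the corollary, we note that \emph{a minimal map $f$ of non-zero degree on a closed connected oriented manifold is surjective on $\pi_1$}. Indeed, $f$ lifts to a map into the covering space associated with the image of $\pi_1$. The covering has a finite number $\nu$ of sheets, and the lift has non-zero degree, so it is onto. Thus every point has at least $\nu$ preimages under $f$, and $\nu=1$ by (K1).

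\begin{proof}[Proof of Corollary \ref{cor}]
(i) Apply Theorem \ref{main} to an irrational rotation of $S^1$, or to a minimal diffeomorphism of $S^3$ \cite{FH}. The latter has no fixed points and therefore has degree one.

(ii) Put $m=n-1\geq4$, and let $f$ act on $H^1$ and $H^m$ as multiplication by $a$ and $d$, so that $\deg f=ad$. If $f$ is homotopic to a minimal map, then $a=\pm1$ by the preceding observation, and hence $|d|\geq2$. The Lefschetz number $(1-a)(1+(-1)^md)$ must vanish, so $a=1$.

Conversely, let $a=1$. Then $f$ is homotopic to a skew product over an irrational rotation $T$ of $S^1=\R/\Z$. The manifold $S^1\times S^m$ is obtained from $S^1\vee S^m$ by attaching one $(m+1)$-cell, and $\pi_{m+1}(S^m)=\Z/2$. So there are at most two homotopy classes of maps $S^1\times S^m\to S^m$ with fiber degree $d$. By Corollary \ref{minimal}, it suffices to find two non-homotopic families which satisfy the hypotheses of Lemma \ref{adm}. Composing with a reflection of $S^m$, we may assume that $d\geq2$.

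Identify $S^2$ with the Riemann sphere and $S^m$ with the unit sphere of $\R^3\times\R^{m-2}$. For $j=0,1$, define
$$R^j_x(z):=z^{d-1}+e^{2\pi ijx}/z,\qquad \Phi^j_x(r\xi,v):=(rR^j_x(\xi),v),\qquad r\geq0,\ \xi\in S^2.$$
The maps $\Phi^j_x$ are open and have degree $d$, and each point of the continuum $\{r=0\}\cong S^{m-3}$ has exactly one preimage.

For a large $w\in\C$, the point $(w,0)\in S^2\times\{0\}$ is a regular value of $(x,y)\mapsto\Phi^j_x(y)$. Its preimage consists of $d$ circles, each of them a graph over $S^1$. On $d-1$ of these circles, $z^{d-1}\approx w$ and the derivative $(R^j_x)'(z)$ has winding number zero. On the last one, $z\approx e^{2\pi ijx}/w$ and $(R^j_x)'(z)\approx-w^2e^{-2\pi ijx}$. Thus the framed preimages for $j=0$ and $j=1$ differ, up to isotopy, by one full twist of the framing on one component. Embed $S^1\times S^m$ as a hypersurface in $\R^{m+2}$ and add its normal to the framings. The Pontryagin construction then assigns to the two families different elements of $\pi_{m+2}(S^{m+1})=\Z/2$. Hence they are not homotopic.
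\end{proof}

\begin{remark}\label{three}
Let $f$ be a minimal map of degree $d$, $|d|\geq2$, on a closed connected oriented manifold $M$ with $\dim M\leq3$. We claim that $M=S^1\times S^2$. The circle and the torus are excluded because $f$ is surjective on $\pi_1$, and the other surfaces by \cite{BOT}.

Let $\dim M=3$. We use standard consequences of geometrization, see \cite{AFW}. The group $\pi_1M$ is residually finite, hence Hopfian, so $f_*$ is an automorphism of it. If $M$ had an aspherical prime summand, its fundamental class would have non-zero image in the finitely generated group $H_3(\pi_1M;\Z)/\text{torsion}$. An automorphism cannot multiply this image by $d$. Therefore $\pi_1M$ is a free product of infinite cyclic and finite groups, and it has a free characteristic subgroup of finite index. The map $f$ lifts to the corresponding cover $M'$.

On either $M$ or $M'$, we now have a map of degree $d$ without periodic points which induces an automorphism of $\pi_1$. Let $\lambda_1,\dots,\lambda_b$ be its eigenvalues on $H^1$, so that $|\lambda_1\cdots\lambda_b|=1$. By duality, its eigenvalues on $H^2$ are the numbers $d/\lambda_i$. The Lefschetz numbers of all iterates vanish, so the multisets $\{1,d/\lambda_1,\dots,d/\lambda_b\}$ and $\{d,\lambda_1,\dots,\lambda_b\}$ coincide. Taking products, we get $|d|^b=|d|$, that is, $b=1$. Thus $\pi_1M$ is virtually cyclic and has $\Z$ as a free factor. It follows that $\pi_1M=\Z$ and $M=S^1\times S^2$.
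\end{remark}

\end{document}
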